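\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cL}{\mathcal L}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{The Delay of Mode Decay Beyond All Orders in Nonlinear Chains with Impurities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Fermi--Pasta--Ulam $\beta$ ring of $N$ masses, $N_I$ of them randomly placed impurities of mass $M_I$, is released from a long sinusoidal displacement of total energy $E$. The energy in the excited frequency channel is followed analytically. For large $N$ and $N_I$ the outcome is governed by one number $g$, of order $\beta E/(|M_I-1|\sqrt{N_I})$. Without impurities, a fixed fraction of the energy leaves the channel within one nonlinear time. With impurities it is proved that, for any $L$ and small $g$, only a fraction of order $g^2$ leaves during $g^{-L}$ nonlinear times, with high probability. The order $g^2$ and the energy scale are both optimal. At fixed concentration the total energy grows like $\sqrt N$. The cause is a random detuning of the harmonics, which confines the energy in wave number while the modes remain extended in space.
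\end{abstract}

\section{Introduction}

How long a nonlinear chain keeps its energy in an excited mode has been asked ever since the experiment of Fermi, Pasta, and Ulam (FPU)~\cite{FPU}. For equal masses, the rigorous answers for such initial data concern small total energy. In the $\alpha$-model a packet of long waves persists when $E\lesssim N^{-3}$~\cite{BP06}, and a wide packet persists for times of almost $1/E$ when $E$ is small uniformly in $N$~\cite{BP26}. At larger energies a long wave steepens as in the Burgers equation and feeds its harmonics~\cite{GMPR}. Snyder and Kirkpatrick~\cite{SK} simulated a $\beta$ ring containing impurity masses. They found that the late decay slows down as the impurities become heavier or more numerous, and they attributed this to Anderson localization.

Existing theorems do not cover that experiment. De Roeck, Huveneers, and Pro\'sniak~\cite{DHP} proved that most mode energies of a disordered chain outlive every power of the anharmonicity. Their chain is pinned, has smoothly distributed disorder, and is in equilibrium; their nonequilibrium extension assumes moment bounds for all times. For random FPU lattices, McGinnis and Wright justified the wave equation in the linear case and the KdV equation for specially correlated masses~\cite{MW}. That inhomogeneity detunes acoustic resonances is a known idea. It appears in perturbative and numerical studies of disordered chains~\cite{Iv,NPC}, and Temple and Young~\cite{TY} used it to construct special time-periodic sound waves of small amplitude.

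This paper proves that the slowdown occurs, and that it exceeds every power law, for the model of Ref.~\cite{SK}: an unpinned ring with two mass values and a prescribed sinusoidal initial condition. The total energy diverges with the size of the system, and nothing is assumed about the solution at later times.

\section{Analytical Experiment}

The displacements $u_j$, $j\in\mathbb Z/N\mathbb Z$, obey
\begin{equation}
m_j\frac{d^2u_j}{d\tau^2}=F(u_{j+1}-u_j)-F(u_j-u_{j-1}),\qquad F(y)=y+\beta y^3,\quad \beta>0 .
\end{equation}
The masses equal $M_I$ on a uniformly random set of $N_I$ sites and equal $1$ elsewhere. Their mean is $\bar m$. The chain starts at rest from $u_j=A\sin(2\pi qj/N)$, so the initial strain has amplitude $A_0=2A\sin(\pi q/N)$. Nonlinearity and disorder are measured by
\begin{equation}
\nu=\beta A_0^2\simeq\frac{4\beta E}{N},\qquad
\delta=\frac{|M_I-1|}{\bar mN}\sqrt{\frac{N_I(N-N_I)}{N-1}} .
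\end{equation}

Let $h=2\pi/N$. Sites are placed at $x=jh$ and bonds at $x=(j+\frac12)h$, and $Df(x)=[f(x+h/2)-f(x-h/2)]/h$. The average over the ring is $\av{\cdot}$, the average over the impurities is $\av{\cdot}_I$, and $\|f\|^2=\av{|f|^2}$. In the time $t=h\tau/\sqrt{\bar m}$, the strain $r=(u_{j+1}-u_j)/A_0$ and the scaled velocity $v$ satisfy
\begin{equation}\label{lat}
\dot r=Dv,\quad \mu\dot v=Df,\quad f=r+\nu r^3,\qquad r(0)=\cos qx,\quad v(0)=0,
\end{equation}
where $\mu=m/\bar m$. One harmonic cycle lasts about $2\pi/q$, and $1/\nu$ is called the nonlinear time.

The normal modes are the eigenfunctions of $\cL=-D\mu^{-1}D$ with positive eigenvalues $\omega^2$. The field $\phi=r-i\cL^{-1/2}\dot r$ obeys
\begin{equation}\label{phi}
\dot\phi=i\cL^{1/2}(\phi+\nu r^3),
\end{equation}
and $\|\phi\|^2=\av{r^2+\mu v^2}$ is proportional to the harmonic energy. Let $P_n$ project onto modes $2n-1$ and $2n$, counted by increasing frequency. In the pure ring these are the two modes of wave number $n$. The fraction of the energy outside the excited channel is
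\begin{equation}
\Lambda(t)=1-\|P_q\phi(t)\|^2/\|\phi(t)\|^2 .
\end{equation}
Like the modal energy of Ref.~\cite{SK}, it is constant in a harmonic chain with any masses.

\section{Results}

\noindent\textbf{Theorem.} \emph{Fix an integer $q\ge1$ and a mass $M_I>0$, $M_I\ne1$. Let $N\to\infty$ and $N_I\to\infty$, with $N_I\le N/2$ and $\nu/\delta\to g\in(0,\infty)$. Let $\varepsilon>0$.}

\emph{(a) For every integer $L\geq1$ there is $C=C(L,\varepsilon,q)$ such that, if $g<1/C$,}
\[
\liminf\ \mathbb P\big\{\Lambda(t)\le Cg^2\ \text{ for all }\ 0\le\nu t\le g^{-L}\big\}\ge1-\varepsilon .
\]

\emph{(b) There is $c=c(\varepsilon,q)>0$ such that, for every $g$,}
\[
\liminf\ \mathbb P\big\{\max_{0\le\nu t\le1}\Lambda(t)\ge c\min(g^2,1)\big\}\ge1-\varepsilon .
\]

\emph{(c) For the pure ring with the same initial displacement,}
\[
\liminf\ \max_{0\le\nu t\le1}\Lambda(t)\ge c_0(q)>0 .
\]

Parts (a) and (c) compare the two rings at the same energy, $\beta E\simeq gN\delta/4$. Part (b) shows that the order $g^2$ is exact. It also shows that the energy scale $N\delta$ cannot be raised, because for $g\ge1$ a fraction independent of $g$ is lost within one nonlinear time.

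The proof first reduces the ring to a limiting equation (Lemma~1), and then shows that this equation confines the energy (Lemma~2). In the proofs, $C$ and $c$ denote positive constants that may depend on the realization of the disorder.

\paragraph{The harmonic spectrum.}
Put $\zeta_n=\delta^{-1}\av{(\mu-1)e^{-inx}}$. Then $\zeta_0=0$, $|\delta\zeta_n|\le2$, and $\mathbb E|\zeta_n|^2=1$ for $n\not\equiv0 \pmod N$. Solving $\cL w=D\varphi$ gives $\av{\overline{D\varphi}\,\cL^{-1}D\varphi}=\av{\mu|\varphi|^2}-|\av{\mu\varphi}|^2$. Let $\cL_0=-D^2$ and $\hat n=(2/h)\sin(nh/2)$. In the Fourier basis $-N/2<n\le N/2$, $n\ne0$, it follows that
\begin{equation}\label{B}
\cL^{-1}=\cL_0^{-1}+\delta B,\qquad B_{nn'}=\frac{\zeta_{n-n'}-\delta\zeta_n\bar\zeta_{n'}}{\hat n\,\hat n'} .
\end{equation}
The sum $\mathcal B=\sum|n|^{1/2}|B_{nn'}|^2$ has bounded expectation.

The sum of $N_I\to\infty$ draws without replacement, $N_I\le N/2$, is asymptotically normal if the population is uniformly bounded and its variance has a positive limit~\cite{Ha}. Applied to trigonometric polynomials, this shows that $\zeta_1,\zeta_2,\dots$ converge in law to independent standard complex Gaussians. It is enough to prove the theorem along a subsequence of any given subsequence. By Skorokhod's representation it may therefore be assumed that, almost surely, $\mathcal B$ stays bounded and every $\zeta_n$ converges. Write
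\[
\lim\zeta_{2n}=-2\xi_ne^{2i\vartheta_n},\qquad n\geq1 .
\]
The variables $\xi_n,\vartheta_n$ are all independent. The $\xi_n$ have a common positive density on $(0,\infty)$, and the $\vartheta_n$ are uniform on $[0,\pi)$.

Since $c\cL_0\le\cL\le C\cL_0$, the frequencies of the $n$th pair are at least $cn$. Operator monotonicity of the fourth root gives
\begin{equation}\label{B8}
\|\cL^{1/8}B\|\le C .
\end{equation}
For fixed $n$, the double eigenvalue $\hat n^{-2}$ of $\cL_0^{-1}$ is uniformly isolated, and $\hat n-n=O(N^{-2})=o(\delta)$. First-order perturbation theory in (\ref{B}) gives the frequencies and the limiting eigenfunctions of the $n$th pair:
\begin{gather*}
\omega_{n\pm}=n(1\pm\delta\xi_n)+o(\delta),\\
\psi_{n+}=\sqrt2\cos(nx+\vartheta_n),\qquad \psi_{n-}=\sqrt2\sin(nx+\vartheta_n).
\end{gather*}
The eigenfunctions converge uniformly, because $\|w\|_\infty^2\le C\|w\|\|Dw\|$ when $\av w=0$. The pure ring is included by keeping the number $\delta$ and setting $B=0$ and $\xi_n=\vartheta_n=0$.

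\paragraph{The limiting equation.}
Modes are labeled by $\alpha=(n,\sigma)$ with $\sigma=\pm$. Negative $n$ is allowed, with $a_{-n,\sigma}=\bar a_{n\sigma}$ and $\psi_{-n,\sigma}=\psi_{n\sigma}$, and $|n|$ is called the level. In the slow time $s=\delta t$ the limiting equation is
\begin{gather}
a_\alpha'=i\lambda_\alpha a_\alpha+ign\,T_\alpha(a,a,a),\qquad \lambda_\alpha=n\sigma\xi_{|n|},\label{lim}\\
T_\alpha(a,b,d)=\sum_{n_1+n_2+n_3=n}\Gamma_{\alpha\alpha_1\alpha_2\alpha_3}a_{\alpha_1}b_{\alpha_2}d_{\alpha_3},\qquad
\Gamma=\tfrac18\av{\psi_\alpha\psi_{\alpha_1}\psi_{\alpha_2}\psi_{\alpha_3}},\nonumber
\end{gather}
with the average now taken over the circle. Initially only level $q$ is excited, with $a_{q+}=2^{-1/2}\cos\vartheta_q$ and $a_{q-}=2^{-1/2}\sin\vartheta_q$. The coefficients $\Gamma$ are real, bounded, and symmetric. The equation is Hamiltonian, $a_\alpha'=in\,\partial(H_2+gH_4)/\partial\bar a_\alpha$, with
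\[
H_2=\sum_{n>0}\sigma\xi_n|a_\alpha|^2,\qquad H_4=\tfrac14\sum_{n_0+\dots+n_3=0}\Gamma\,a_{\alpha_0}a_{\alpha_1}a_{\alpha_2}a_{\alpha_3}.
\]
It is a cubic analogue, with a white-noise kernel, of the resonant reflection equations of Majda and Rosales~\cite{MR}.

Let $|a|_k^2=\sum_{n>0}n^{2k}|a_\alpha|^2$. Then $\sum|na_\alpha|\le C|a|_2$, and $T$ is bounded in the norm $|\cdot|_2$. For any odd real sequence $w_n$, symmetrization gives
\begin{equation}\label{sym}
\frac d{ds}\sum_{n>0}\frac{w_n}n|a_\alpha|^2=-\frac{ig}4\sum_{n_0+\dots+n_3=0}(w_{n_0}+\dots+w_{n_3})\,\Gamma\,a_{\alpha_0}\cdots a_{\alpha_3}.
\end{equation}
Order the indices so that $|n_0|\ge\dots\ge|n_3|$. Then $|n_0|\le3|n_1|$ and $|n_0+n_1|\le2|n_2|$. If $|w_n-w_{n'}|\le C|n-n'|\max(|n|,|n'|)^4$, it follows that
\begin{equation}\label{com}
|w_{n_0}+\dots+w_{n_3}|\le Cn_0^2n_1^2|n_2| .
\end{equation}
The choice $w_n=n$ shows that $|a|_0^2=1/2$ is conserved. The choice $w_n=n^5$, with Young's inequality, gives $(|a|_2^2)'\le Cg|a|_2^4$ with an absolute constant.

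All estimates for (\ref{lim}) are first made with a cutoff, by setting $\Gamma=0$ when a level exceeds a large number. They are uniform in the cutoff, so a bound on $|a|_2$ yields a solution of (\ref{lim}) by the Arzel\`a--Ascoli theorem. Solutions with bounded $|a|_2$ are unique. Indeed, for two such solutions, symmetrizing the two factors $a-\tilde a$ in $(|a-\tilde a|_0^2)'$ moves the weight $n$ onto the other two factors, and Gronwall's inequality applies.

\medskip
\noindent\textbf{Lemma 1.} \emph{Suppose that (\ref{lim}) has a solution with $|a|_2$ bounded on $[0,S]$. Then, uniformly for $s=\delta t\in[0,S]$,}
\begin{equation}\label{conv}
\Lambda(s/\delta)\to\Lambda_\infty(s)=2\sum_{0<n\ne q}|a_\alpha(s)|^2,\qquad
\av{\mu v^2}_I-\frac{M_I}{\bar m}\av{\mu v^2}\to0 .
\end{equation}

\noindent\emph{Proof.} The sinusoid is not smooth with respect to $\cL$, so it is compared with a smoother exact solution.

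\emph{Smoothing.} The initial stress $f(0)$ is a combination of the functions $\chi=\cos nx$ with $n=q,3q$. By (\ref{B}), $(1-\hat n^2\cL^{-1})\chi=-\delta\hat n^2B\chi$. With (\ref{B8}) this gives
\[
\|\mathbf 1_{\cL>\omega^2}\,f(0)\|\le C\delta\,\omega^{-1/4}\qquad(\omega\ge6q).
\]
Thus $\tilde f(0)=\mathbf 1_{\cL\le1/\delta}f(0)$ satisfies $\|\tilde f(0)-f(0)\|\le C\delta^{9/8}$. Splitting at $\omega=6q$ shows that $\|\cL\tilde f(0)\|\le C$. Because $\delta\le CN^{-1/2}$,
\begin{equation}\label{sup}
\|w\|\le C\delta^{9/8}\quad\text{implies}\quad\|w\|_\infty\le\sqrt N\|w\|\le C\delta^{1/8}.
\end{equation}
After a constant $O(\delta^{9/8})$ is added to $\tilde f(0)$, the corresponding strain $\tilde r(0)$ has mean zero. Let $(\tilde r,\tilde v)$ solve the equations of motion (\ref{lat}) from this strain and zero velocity. Tildes are omitted in the next two steps.

\emph{Regularity.} Let $Y=\|r\|_\infty+\|\dot r\|_\infty$ and $Y_0=1+2\sup_s\sum_{n>0}(1+n)|a_\alpha|$. Let $s_N$ be the first slow time at which $Y=Y_0$, or $S$ if there is none before $S$. Put $W=1+3\nu r^2$ and $\mathcal E=\av{\mu\ddot v^2+\ddot f^2/W}$. Then $\mathcal E(0)\le C$ and $\ddot f=W\ddot r+6\nu r\dot r^2$. Summation by parts gives
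\[
\dot{\mathcal E}=\nu\big\langle 12\ddot f\,(3r\dot r\ddot r+\dot r^3)/W-6r\dot r\ddot f^2/W^2\big\rangle\le C\nu(1+\mathcal E)
\]
up to $s_N$. Since $\nu t$ is bounded, so is $\mathcal E$. Now $\cL f=-\ddot r$, $D\dot f=\mu\ddot v$, $|Dr|\le|Df|$, and $\dot r=\dot f/W$. Therefore
\begin{equation}\label{reg}
\|\cL f\|+\|Dr\|+\|D\dot r\|\le C .
\end{equation}
In particular, the parts of $r$ and $\dot r$ above level $n$ are $O(n^{-1/2})$ in the maximum norm.

\emph{Averaging.} Let $a^N_\alpha(s)e^{ins/\delta}$ be the normal mode components of $\phi$. By (\ref{phi}), each $a^N_\alpha$ is Lipschitz on $[0,s_N]$, uniformly in $N$. Continue it as a constant beyond $s_N$. Along a subsequence, $s_N\to s_*$ and each $a_\alpha^N$ converges uniformly. The limit has bounded norm $|\cdot|_2$, by (\ref{reg}), the estimate $f-r=O(\nu)$, and Fatou's lemma.

In the integrated equation for $a^N_\alpha$, cutting $r$ off at level $n'$ costs $O(n'^{-1/2})$. Among the finitely many remaining cubic terms, those with $n_1+n_2+n_3\ne n$ oscillate with frequency at least $1/\delta$ and integrate to $O(\delta)$. The limit therefore solves (\ref{lim}) on $[0,s_*]$, and it equals $a$ by uniqueness. The tail bound then gives
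\[
\limsup Y(s_N/\delta)\le\sqrt2\sum_{n>0}(1+n)|a_\alpha(s_*)|<Y_0 .
\]
Hence $s_N=S$ for large $N$. As the limit is unique, the whole sequence converges.

\emph{Comparison.} Restore the tildes and let $\rho=r-\tilde r$. The relative energy~\cite{Da}
\[
G=\big\langle\tfrac12\mu(v-\tilde v)^2+\tfrac12(1+3\nu\tilde r^2)\rho^2+\nu\tilde r\rho^3+\tfrac14\nu\rho^4\big\rangle
\]
satisfies $\dot G=\nu\av{\dot{\tilde r}(3\tilde r\rho^2+\rho^3)}$. While $\|\rho\|_\infty\le1$, one has $G\asymp\|\rho\|^2+\|v-\tilde v\|^2$ and $\dot G\le C\nu G$, so $G\le C\delta^{9/4}$. By (\ref{sup}), the condition $\|\rho\|_\infty\le1$ persists up to $s=S$. Energy conservation gives $\|\phi\|^2=\frac12+O(\nu)$, and the first limit in (\ref{conv}) follows.

For the second, $\|v-\tilde v\|_\infty\to0$, and $\tilde v$ is uniformly bounded and Lipschitz in $x$. The impurities equidistribute, since $|\av{e^{-inx}}_I|\le|\zeta_n|N_I^{-1/2}$ for $n\not\equiv0$. Thus $\av{v^2}_I$, $\av{v^2}$, and $\av{\mu v^2}$ differ by $o(1)$. \hfill$\square$

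\paragraph{Early times.}
Parts (b) and (c) follow quickly; the constants in this paragraph depend only on $q$. For $gs\le c$ the solution of (\ref{lim}) exists with $|a|_2\le C$, and Duhamel's formula gives $|a(s)-a(0)|_0\le C(g+\xi_q)s$. Let $T^0=T(a(0),a(0),a(0))$. At level $3q$,
\[
\big|(e^{-i\lambda_\alpha s}a_\alpha)'-3iqg\,T^0_\alpha\big|\le Cg(g+\xi_q+\xi_{3q})s,\qquad
\sum_\sigma T^0_{3q,\sigma}\psi_{3q,\sigma}=\tfrac1{32}\cos3qx .
\]
Take $s=c/(g+\xi_q+\xi_{3q})$ with $c<1$ small. Then
\[
\Lambda_\infty(s)\ge c'g^2/(g+\xi_q+\xi_{3q})^2 .
\]
With Lemma~1 this proves (b), and for $\xi\equiv0$ it proves (c).

\paragraph{Long times.}
Only odd multiples of $q$ are excited in (\ref{lim}). Relabeling these levels and rescaling $s$ by $q$ reduces the problem to $q=1$, with all levels odd.

\medskip
\noindent\textbf{Lemma 2.} \emph{Almost surely, for each integer $L\ge1$ there is a finite $C$ such that, for $g<1/C$, Eq.~(\ref{lim}) has a solution on $0\le s\le g^{-L}$ with $|a|_2\le C$ and $\Lambda_\infty\le Cg^2$.}
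\medskip

Part (a) follows from Lemma~1 and Lemma~2, the latter applied with $L+2$ in place of $L$. One takes a deterministic $C$ that exceeds the random one with probability $1-\varepsilon$.

Two obstacles keep Lemma~2 outside the standard normal form theory of Hamiltonian partial differential equations~\cite{BG}. First, the nonlinearity loses a derivative, while neighboring high frequencies come close to one another infinitely often. Second, the ring has the exact resonances $\lambda_{n+}+\lambda_{n-}=0$.

To begin the proof, set
\[
\eta=g^{2L+3},\qquad\kappa=\tfrac1{22},\qquad K=22(2L+4)+1,\qquad J=4L+5,
\]
so that $g^{\kappa(K-1)}=g\eta$ and $g^{J+1}=\eta^2$. Write $a=p+y$, where $p$ holds the levels up to $K$ and $y$ holds the rest. Assume that
\begin{equation}\label{boot}
|y|_2\le\eta\quad\text{on an interval }[0,s_1],\quad s_1\le g^{-L}.
\end{equation}
For a random even integer $\gamma_1>K$ that does not depend on $g$, it will be shown that on this interval
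\begin{gather}
\sum_{n>\gamma_1}n^4|a_\alpha|^2\le Cg\eta^2,\label{high}\\
|a_\alpha|\le Cg\quad(3\le n\le K),\qquad |a_\alpha|\le Cg\eta\quad(K<n<\gamma_1).\label{low}
\end{gather}
For small $g$ these bounds give $|y|_2\le\eta/2$. Since $y(0)=0$, continuity extends (\ref{boot}) to $s_1=g^{-L}$, and Lemma~2 follows.

\paragraph{High levels: proof of (\ref{high}).}
The idea of barriers formed by rare stretches of disorder is taken from Wang and Zhang~\cite{WZ}, who used it in position space. The dressing of projections is that of adiabatic theory~\cite{Ne}. Here a positive density of barriers is used in wave number, which compensates for the lost derivative.

Let $\ell=2K(L+1)$. Consider the multiples $\gamma$ of $2\ell$ with
\[
\gamma\ge(2J+1)K+2L\max_{0<n\le K}|\lambda_\alpha| .
\]
Such a $\gamma$ is a \emph{barrier} if $\xi_n\in[1,2]$ for the levels $\gamma-\ell<n<\gamma$ and $\xi_n\in[4,5]$ for the levels $\gamma<n<\gamma+\ell$. The windows $|n-\gamma|<\ell$ are disjoint and lie above level $3K$. By the strong law of large numbers, the $k$th barrier satisfies $ck\le\gamma_k\le Ck$ almost surely. Within a window, $|\lambda_\alpha|\le C\gamma$, and frequencies on opposite sides of $\gamma$ differ by at least $2\gamma$.

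For $n>K$, Eq.~(\ref{lim}) reads
\[
y'=i\mathcal Hy+ign\,[R+T(p,p,p)],\qquad(\mathcal Hy)_\alpha=\lambda_\alpha y_\alpha+3gn\,T_\alpha(p,p,y),
\]
where $R=T(3p+y,y,y)$ and $|R|_2\le C\eta^2$. The term $T(p,p,p)$ vanishes above level $3K$. The matrix $\mathcal H$ is Hermitian for the product $(y,\tilde y)=\sum_{n>K}\bar y_\alpha\tilde y_\alpha/n$, and it couples levels at distance at most $2K$. For functions of $p$, let $\mathcal D=\mathcal D_0+g\mathcal D_1$ be the time derivative along (\ref{lim}) cut off at level $K$. It differs from the true derivative by $O(\eta)$.

Fix a barrier $\gamma$, and let $\Pi$ project onto the levels above it. An anti-Hermitian matrix $X=\sum_{j=1}^Lg^jX_j(p)$ will be chosen so that the anti-Hermitian matrix
\[
\mathcal G=e^X\,i\mathcal H\,e^{-X}+(\mathcal De^X)e^{-X}
\]
commutes with $\Pi$ through order $g^L$. The coefficient of $g^j$ in $\mathcal G$ is $\mathcal D_0X_j+i[X_j,\lambda]+U_j$, where $U_j$ is anti-Hermitian and is determined by $X_1,\dots,X_{j-1}$. By induction, $U_j$ couples levels at distance at most $2Kj$. Its entries in the window are polynomials of degree $2j$ in $p$, with coefficients $O(\gamma)$.

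Take $X_j$ to connect only opposite sides of $\gamma$. In the entry $(\alpha,\alpha')$, the operator $\mathcal D_0+i[\,\cdot\,,\lambda]$ multiplies a monomial by $i(\varpi+\lambda_{\alpha'}-\lambda_\alpha)$, where $\varpi$ is the frequency of the monomial. Since $|\varpi|\le\gamma$, this factor has modulus at least $\gamma$. The entries of $U_j$ that cross the barrier are therefore cancelled by a unique $X_j$. It is anti-Hermitian, has range $2Kj$, and has coefficients $O(1)$ uniformly in $\gamma$. This completes the induction. The remaining commutator $[\Pi,\mathcal G]$ is supported in the window and is $O(g^{L+1}\gamma)$.

Define $\mathcal N_\gamma=(e^Xy,\Pi e^Xy)$, and let $\|\cdot\|_\gamma$ be the unweighted $\ell^2$ norm on the window. The matrix $e^{-X}\Pi e^X-\Pi$ is $O(g)$ and is supported in the window. Using $\eta\le g^{L+1}$, one finds
\begin{align*}
\mathcal N_\gamma&=\sum_{n>\gamma}|y_\alpha|^2/n+O(g)\|y\|_\gamma^2,\\
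\mathcal N_\gamma'&=2g\,\mathrm{Re}\sum_{n>\gamma}i\bar y_\alpha R_\alpha+O(g^{L+1})\|y\|_\gamma^2+O(g^2)\|y\|_\gamma\|R\|_\gamma .
\end{align*}

Now put $\Phi=\sum_kk^4\mathcal N_{\gamma_k}$ and $w_n=\sum_{\gamma_k<n}k^4$, extended as an odd sequence. This sequence satisfies (\ref{com}), vanishes for $|n|<\gamma_1$, and is at least $cn^5$ for $n>\gamma_1$. The first terms of the $\mathcal N'_{\gamma_k}$ add up to
\[
-ig\sum_{n_0+\dots+n_3=0}w_{n_0}\,\Gamma\,y_{\alpha_0}(3p+y)_{\alpha_1}y_{\alpha_2}y_{\alpha_3}.
\]
Symmetrize over the factors $y$. A factor $p$ has weight zero, so $w_{n_0}$ is replaced by one third or one quarter of $w_{n_0}+\dots+w_{n_3}$. The three highest levels always belong to $y$. By (\ref{com}) and Young's inequality, the sum is $O(\eta^3)$.

The windows are disjoint and $k\asymp\gamma_k$, so the other terms contribute $O(g^{L+1}\eta^2+\eta^3)$. Thus $|\Phi'|\le Cg^{L+1}\eta^2$. Since $\Phi(0)=0$ and $\Phi=\sum_{n>0}w_n|y_\alpha|^2/n+O(g\eta^2)$, the bound (\ref{high}) follows.

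\paragraph{Low levels: proof of (\ref{low}).}
The \emph{charge} of a monomial is the sum of its signed indices $n$. A monomial is \emph{paired} if it is a product of factors $|a_\alpha|^2$, $a_{n+}a_{n-}$, and $\bar a_{n+}\bar a_{n-}$. Let $k_n$ be its net power of $a_{n+}a_{n-}$, and call it \emph{diagonal} if every $k_n$ is zero.

The $\xi_n$ are almost surely rationally independent, so the monomials of zero frequency are exactly the paired ones. For these, zero charge means $\sum nk_n=0$. As the levels are odd and distinct, a nonzero solution has $\sum|k_n|\ge4$. A paired monomial of zero charge and degree less than eight is therefore diagonal.

\emph{First normal form.} Cut (\ref{lim}) off at level $\gamma_1+(2J+2)K$, and take the Birkhoff normal form of this finite system to order $g^J$. The new variable $b_\alpha$ is $a_\alpha$ plus terms $g^j$ times a polynomial of degree $2j+1$ and charge $n$, for $1\le j\le J$. The inverse map has the same form, up to $O(\eta^2)$. The normal form
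\[
Z=H_2+\sum_{j=1}^Jg^jZ_{2j+2}
\]
consists of paired monomials of zero charge, and $Z_4$ and $Z_6$ are diagonal. Initially $b_\alpha=a_\alpha+O(g)$ and $|b_\alpha|\le Cg^{(n-1)/2}$.

Evaluate $b$ along the actual solution. For $0<n<\gamma_1$, each term of $b_\alpha'$ omitted by the cutoff has degree at most $2J+3$, charge $n$, and a factor above level $\gamma_1+(2J+2)K$. It must then have a second factor above level $K$. By (\ref{boot}), these terms total $O(\eta^2)$.

Above level $\gamma_1\ge(2J+1)K$, every monomial of $b_\alpha$ contains a factor $y$, so $|b_\alpha|\le C\eta$ there. A paired monomial that contains such a level contains it at least twice. Therefore
\begin{equation}\label{nf}
b_\alpha'=in\,\partial Z^*/\partial\bar b_\alpha+O(\eta^2)\qquad(0<n<\gamma_1),
\end{equation}
where $Z^*$ is $Z$ restricted to the levels below $\gamma_1$.

\emph{Elimination of level one.} For each $\sigma$ separately, $Z^*$ is invariant under $b_{n\sigma}\to e^{in\theta}b_{n\sigma}$. Hence $e_\sigma=\sum_{0<n<\gamma_1}|b_{n\sigma}|^2$ changes by at most $Cg^{-L}\eta^2$. Initially
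\begin{equation}\label{e}
e_+=\tfrac12\cos^2\vartheta_1+O(g),\qquad e_-=\tfrac12\sin^2\vartheta_1+O(g),
\end{equation}
and almost surely both are bounded away from zero for small $g$. For $3\le n<\gamma_1$ define
\[
z_{n\sigma}=g^{-2/3}\,b_{n\sigma}\exp(-in\arg b_{1\sigma}).
\]
Let $\tilde Z(z)$ be $g^{-4/3}Z^*$ evaluated at
\[
b_{n\sigma}=g^{2/3}z_{n\sigma},\qquad b_{1\sigma}=\Big(e_\sigma-g^{4/3}\sum_{n\ge3}|z_{n\sigma}|^2\Big)^{1/2},
\]
with $e_\sigma$ frozen at its initial value. This is the canonical reduction by the two symmetries. As long as all $|z_\alpha|\le1$, Eq.~(\ref{nf}) becomes
\begin{equation}\label{z}
z_\alpha'=in\,\partial\tilde Z/\partial\bar z_\alpha+O(g^{-L}\eta^2).
\end{equation}

Let $\Omega_\alpha=n\,\partial(H_2+gZ_4+g^2Z_6)/\partial|b_\alpha|^2$, evaluated at $|b_{1\sigma}|^2=e_\sigma$ with the other levels empty. Up to a constant,
\[
\tilde Z=\sum_{n\ge3}(\Omega_{n\sigma}-n\Omega_{1\sigma})|z_{n\sigma}|^2/n+g^2\mathcal P(z),
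\]
where the Taylor series of $\mathcal P$ consists of paired monomials.

Consider a term of $\mathcal P$ of degree $d$ and charge $Q$ that comes from $Z_{2j+2}$. Its coefficient is $O(g^\varkappa)$ with $\varkappa=j+\frac23(d-2)-2$. Either $d\ge4$ and $j\ge1$, or $d=2$ and $j\ge3$, so $\varkappa\ge\frac13$. Also $|Q|\le2j$, because the charge was balanced by factors of level one. Hence $\frac12(d+|Q|)\le\varkappa+\frac{10}3\le11\varkappa$, and the coefficient is
\begin{equation}\label{coef}
O\big(g^{\kappa(d+|Q|)}\big).
\end{equation}

\emph{Lifting of the resonances.} A nondiagonal paired monomial in $z$ has the frequency
\[
\Delta=\sum_{n\ge3}k_n\big[\Omega_{n+}+\Omega_{n-}-n(\Omega_{1+}+\Omega_{1-})\big].
\]
It is claimed that almost surely, for each $k\neq0$ and all sufficiently small $g$,
\begin{equation}\label{div}
|\Delta|\ge c_k\,g^2 .
\end{equation}
The term of order $g^0$ vanishes. The averages of products of the $\psi_\alpha$ give, with sums over positive levels,
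\[
Z_4=\tfrac9{32}\sum_\alpha|b_\alpha|^4+\tfrac38\sum_n|b_{n+}b_{n-}|^2+\tfrac34\sum_{n<n'}\sum_{\sigma,\sigma'}|b_{n\sigma}b_{n'\sigma'}|^2 .
\]
The term of order $g$ in $\Delta$ is therefore $(\frac32-\frac{15}{16})\,g\,(e_++e_-)\sum nk_n$. This proves (\ref{div}) unless $\sum nk_n=0$.

In that case $\Delta=g^2\sum k_n(\Omega^{(2)}_{n+}+\Omega^{(2)}_{n-})$, where $\Omega^{(2)}$ is the contribution of $Z_6$. The polynomial $Z_6$ is a sum of Poisson brackets of two monomials of $H_4$, each divided by the frequency of one of them. To contribute to $\Omega^{(2)}_{n\sigma}$, a bracket must leave $|b_{n\sigma}|^2$ and four factors of level one. Both monomials have zero charge, so the contracted variable has level $1$, $n-2$, $n$, or $n+2$.

Let $m$ be the highest level with $k_m\ne0$. Then $\xi_{m+2}$ enters $\Delta$ only through $\Omega^{(2)}_{m\pm}$. It does so through the brackets of the monomials $b_{m\sigma}b_{1\sigma_1}b_{1\sigma_2}\bar b_{m+2,\sigma'}$ with their conjugates. If such a monomial has coefficient $V$ in $H_4$, it adds to $\Omega^{(2)}_{m\sigma}$ the second-order shift
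\[
\frac{m(m+2)\,V^2\,e_{\sigma_1}e_{\sigma_2}}{m\sigma\xi_m+(\sigma_1+\sigma_2)\xi_1-(m+2)\sigma'\xi_{m+2}} .
\]
A pole at $(m+2)\xi_{m+2}=m\xi_m+2\xi_1$ occurs only when all four signs agree. Then $V=\pm\frac3{16}\cos(\vartheta_{m+2}-\vartheta_m-2\vartheta_1)$, and the two denominators are opposite. By (\ref{e}), in the limit $g\to0$ the residue of $\Delta/g^2$ at this pole is a nonzero multiple of
\[
V^2(e_+^2-e_-^2)=\tfrac14V^2\cos2\vartheta_1 ,
\]
which is almost surely nonzero. Given all the other variables, $\lim_{g\to0}\Delta/g^2$ is thus a nonconstant rational function of $\xi_{m+2}$, and it vanishes with probability zero. There are countably many $k$, so (\ref{div}) is proved.

\emph{Second normal form.} Say that a polynomial in $z$ has order $l$ if its monomials are paired and have coefficients $O(g^{\kappa(d+|Q|+2l)})$. By (\ref{coef}), the Taylor polynomials of $\mathcal P$ have order zero. A Poisson bracket lowers the total degree by two and adds the charges. The bracket of orders $l$ and $l'$ therefore has order $l+l'+1$.

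Suppose that the nondiagonal part of the Hamiltonian is $g^2$ times a polynomial of order $l$. By (\ref{div}), it is removed by the time-one flow of a generator of order $l$. The new terms are $g^2$ times a polynomial of order $l+1$. Terms with $g^{\kappa(d+2l)}\le\eta^2$ can be absorbed in the error of (\ref{z}), so only finitely many steps and divisors are needed.

The result is a near-identity change of variables $z\mapsto\tilde z$ in which the Hamiltonian is diagonal up to that error. Consequently
\begin{equation}\label{zt}
|\tilde z_\alpha(s)|\le|\tilde z_\alpha(0)|+Cg^{-2L}\eta^2=|\tilde z_\alpha(0)|+Cg^3\eta .
\end{equation}
Up to $O(\eta^2)$, component $\alpha$ of this map, and of its inverse, is a finite sum of nonconstant monomials. A monomial of charge $n+Q$ has coefficient $O(g^{\kappa|Q|})$, and the levels of its factors satisfy $|Q|+\sum\min(|n_i|,K)\ge\min(n,K)$. Both maps therefore preserve bounds of the form
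\begin{equation}\label{zb}
|z_\alpha|\le Cg^{1/3},\qquad|z_\alpha|\le Cg^{\kappa\min(n,K)} .
\end{equation}
These hold at $s=0$, where $|z_\alpha|\le Cg^{(n-1)/2-2/3}\le Cg^{n/9}$. Since $g^3\eta\le g^{\kappa K}$, Eq.~(\ref{zt}) propagates them in time. In particular, the condition $|z_\alpha|\le1$ persists on all of $[0,s_1]$.

\emph{Return to the original variables.} The first bound in (\ref{zb}) gives $|b_\alpha|\le Cg$, and hence $|a_\alpha|\le Cg$, for $3\le n<\gamma_1$. The second gives $|b_\alpha|\le Cg^{\kappa(\min(n,K)-1)}$, which also holds at level one.

For $K<n<\gamma_1$, consider a term of order $g^j$ in the expression for $a_\alpha$ in terms of $b$. If it has a factor above level $\gamma_1$, then $j\geq1$ and the term is $O(g\eta)$. Otherwise its $2j+1$ factors have $\sum\min(|n_i|,K)\ge K$, so it is
\[
O\big(g^{\,j+\kappa(K-2j-1)}\big)=O(g\eta).
\]
This proves (\ref{low}), Lemma~2, and the theorem. \hfill$\square$

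\paragraph{Heavy and light impurities.}
The law of the limiting equation does not depend on $M_I$ or $N_I$, so these enter the mode decay only through $\delta$. This parameter increases as $M_I$ moves away from $1$. It also increases with the concentration $N_I/N$ as long as $N_I/N<1/(M_I+1)$. In that range, at a given energy, heavier or more numerous impurities reduce the loss and lengthen the guaranteed lifetime, which is the trend seen in Ref.~\cite{SK}. Light impurities act in the same way. For them $|M_I-1|<1$, so many are needed to match a few very heavy ones.

The second limit in (\ref{conv}) also holds throughout the interval of part (a), with the stated probability. Averaged over a cycle, the kinetic energy per impurity is asymptotically $M_I/\bar m$ times the kinetic energy per particle, whereas equipartition would give the ratio one. Heavy impurities therefore hold more than their share and light impurities less, as was observed numerically for the energy at an impurity~\cite{SK}.

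\section{Conclusion}

A long wave in a pure FPU $\beta$ ring loses a fixed part of its energy within one nonlinear time at the energies considered here. Random impurities postpone that loss beyond every power of $1/g$, up to the optimal energy scale $\beta E\asymp|M_I-1|\sqrt{N_I}/\bar m$. The modes involved converge to extended sinusoids, so localization in space is not needed for the effect. The energy is confined in wave number by the random splitting of the harmonics.

The limit $N\to\infty$ is taken at fixed $g$ and fixed mode number, so the energy per particle tends to zero. The theorem makes no quantitative statement about the 256-particle runs of Ref.~\cite{SK}, for which $M_I=7$ and $N_I=4$ give $\nu/\delta\approx0.9$, or about the faster initial decay reported there. It leaves open whether the mode ever decays in the limiting equation at small $g$, and what happens at fixed wavelength in an infinite chain.

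\begin{thebibliography}{99}
\bibitem{FPU} E. Fermi, J. Pasta, and S. Ulam, Los Alamos Report LA-1940 (1955).
\bibitem{BP06} D. Bambusi and A. Ponno, Commun. Math. Phys. \textbf{264} (2006) 539.
\bibitem{BP26} D. Bambusi and A. Ponno, arXiv:2609.23119.
\bibitem{GMPR} M. Gallone, M. Marian, A. Ponno, and S. Ruffo, Phys. Rev. Lett. \textbf{129} (2022) 114101.
\bibitem{SK} K.A. Snyder and T.R. Kirkpatrick, arXiv:cond-mat/9908157.
\bibitem{DHP} W. De Roeck, F. Huveneers, and O.A. Pro\'sniak, Commun. Math. Phys. \textbf{406} (2025); arXiv:2308.11243.
\bibitem{MW} J.A. McGinnis and J.D. Wright, arXiv:2104.00463 and arXiv:2308.06115.
\bibitem{Iv} M.V. Ivanchenko, arXiv:0812.0845.
\bibitem{NPC} H. Nelson, M.A. Porter, and B. Choubey, arXiv:1804.06523.
\bibitem{TY} B. Temple and R. Young, arXiv:2305.15623.
\bibitem{Ha} J. H\'ajek, Publ. Math. Inst. Hungar. Acad. Sci. \textbf{5} (1960) 361.
\bibitem{MR} A. Majda and R. Rosales, Stud. Appl. Math. \textbf{71} (1984) 149; see also J.K. Hunter and E.B. Smothers, arXiv:1810.11913.
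\bibitem{Da} C.M. Dafermos, Arch. Rational Mech. Anal. \textbf{70} (1979) 167.
\bibitem{BG} D. Bambusi and B. Gr\'ebert, Duke Math. J. \textbf{135} (2006) 507; for quasilinear equations see R. Feola and F. Iandoli, arXiv:2002.12448.
\bibitem{WZ} W.-M. Wang and Z. Zhang, J. Stat. Phys. \textbf{134} (2009) 953.
\bibitem{Ne} G. Nenciu, Commun. Math. Phys. \textbf{152} (1993) 479.
\end{thebibliography}

\end{document}
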